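\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gen}[1]{\maltese_{#1}}
\newcommand{\ver}[1]{\langle #1\rangle}
\newcommand{\guard}{\mathbin{?}}
\newcommand{\tos}{\twoheadrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\sub}[2]{\{#1:=#2\}}
\newcommand{\ea}{\mathbf{a}}
\newcommand{\eb}{\mathbf{b}}
\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Fw}{\lambda^{\mathsf{F}\omega}}
\newcommand{\Fwm}{\lambda^{\mathsf{F}\omega}_{\mathfrak m}}
\newcommand{\Ftwo}{\lambda^{\mathsf{F}}}
\newcommand{\Ftwom}{\lambda^{\mathsf{F}}_{\mathfrak m}}
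\newcommand{\STL}{\lambda^{\to}}
\newcommand{\STLm}{\lambda^{\to}_{\mathfrak m}}

\title{Verifiers as Type Checkers:\\
A Short Proof of Soundness and Completeness\\ for Epistemic Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Barenbaum's \emph{epistemic realizability}, a term is evidence for a proposition $A$ when a \emph{verifier} program $\ver{A}$ succeeds on it. We give a short, self-contained proof that minimal, second-order and higher-order intuitionistic logic are sound and complete for this semantics. One structural induction shows that, on a normal term, the verifier succeeds if the term has type $A$ and gets stuck otherwise. Soundness follows by normalization and completeness by confluence, both of which we prove. A separate argument shows that the normalization hypothesis of the completeness theorem is redundant, as Barenbaum conjectured.
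\end{abstract}

\section{Introduction}

A realizability interpretation says which programs count as \emph{evidence} for a proposition. Traditionally, a program is evidence for $A\imp B$ if it maps all evidence for $A$ to evidence for $B$. In general, no finite computation can confirm this. Barenbaum~\cite{Bar26} recently proposed a semantics in which evidence can always be confirmed by running a program.

\paragraph{Epistemic realizability.}
Two programs are attached to a proposition $A$. The \textbf{verifier} $\ver{A}$ tests its input and signals success by reducing to a constant $\star$. The \textbf{generator} $\gen{A}$ stands in for an unknown proof of $A$. A function is tested against $A\imp B$ by giving it the single input $\gen{A}$ and testing the output against $B$.

The main result of~\cite{Bar26} is that this test captures provability in the simply typed $\lambda$-calculus, in System~F and in System~F$\omega$. \textbf{Soundness} says that a proof of $A$ passes the test for $A$. \textbf{Completeness} says that if a normalizing $\lambda$-term passes the test for $A$, then its normal form is a proof of $A$.

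\paragraph{The existing proofs.}
The only proofs we know of are those of~\cite{Bar26}. There, soundness is obtained by induction on typing derivations. The hard case is application, since a function tested on $\gen{A}$ must be shown to work on other arguments. For minimal logic this takes a ``universality'' lemma, based on standardization. The second-order case uses verification candidates indexed by types, and the higher-order case uses dependent families of them. Completeness is obtained by induction on a purpose-built ``proof size'', followed by $\eta$-reduction. Its higher-order case is stated without a detailed proof.

\paragraph{Verifiers as type checkers.}
The hard case disappears if the term is normalized first. In a well-typed normal term every application has a variable at its head, so during the test every application has a generator at its head. A generator of type $A\imp B$ checks its argument against $A$ and then becomes $\gen{B}$, which is just what a type checker would do.

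We therefore take any normal term, \emph{typable or not}, and compute. If the term has type $A$, the verifier reaches $\star$. If it does not, the verifier reaches a visible error. Soundness is the first half of this statement and completeness is the second. Neither half requires analyzing a given reduction sequence, because confluence says that the two outcomes exclude each other.

\paragraph{Contributions.}
We prove the soundness and completeness theorems of~\cite{Bar26}, for all three logics, by this one argument (Prop.~\ref{prop:normal}). It needs no universality lemma, standardization, intersection types, type-indexed candidates, proof size or $\eta$-reduction, and it assumes no lemma of~\cite{Bar26}. Impredicativity is confined to the usual normalization theorem for System~F$\omega$, which does not mention verifiers. We include its short proof (Lem.~\ref{lem:wn}). In addition, we show that a pure term accepted by a verifier is always normalizing (Thm.~\ref{thm:strong}), which settles a conjecture from~\cite[Sec.~6]{Bar26}.

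\paragraph{Structure of the paper.}
Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:hol} proves soundness and completeness for higher-order logic, and Sec.~\ref{sec:restrict} specializes the proof to the other two logics. Sec.~\ref{sec:strong}, on which nothing earlier depends, removes the normalization hypothesis. Sec.~\ref{sec:conclusion} discusses related and future work.

\section{Preliminaries}\label{sec:prelim}

The reflexive--transitive closure of a reduction relation $\to$ is written $\tos$. An expression is \emph{normal} if it has no $\to$-step, and \emph{normalizing} if it reduces to a normal expression. A relation $\rhd$ has the \emph{diamond property} if $M\rhd N_1$ and $M\rhd N_2$ imply $N_1\rhd N$ and $N_2\rhd N$ for some $N$. The relation $\to$ is \emph{confluent} if $\tos$ has the diamond property.

Expressions are taken up to renaming of bound variables, which we choose distinct from all free variables in sight. We write $\fv(M)$ for the free variables of $M$, $M\sub{x}{N}$ for capture-avoiding substitution, and $M^\theta$ for the result of a simultaneous substitution $\theta$.

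The \emph{types} of System~F$\omega$ are themselves the terms of a simply typed $\lambda$-calculus with constants. We use two textbook facts about that calculus~\cite{BDS13}. First, every term has a unique $\beta$-normal form. Second, consider its interpretation in sets and functions, under a valuation $\rho$. The value $\sem{A}\rho$ is invariant under $\beta$-conversion, depends on $\rho$ only at the free variables of $A$, and satisfies
\begin{equation}\tag{S}
\sem{A\sub{a}{B}}\rho=\sem{A}\rho[a\mapsto\sem{B}\rho].
\end{equation}

\section{Epistemic Realizability for Higher-Order Logic}\label{sec:hol}

The goals of this section are \textbf{soundness} (Thm.~\ref{thm:sound}) and \textbf{completeness} (Thm.~\ref{thm:complete}). The two calculi below are those of~\cite[Sec.~5]{Bar26}.

\paragraph{The higher-order $\lambda$-calculus ($\Fw$).}
Kinds, types and terms are given by:
\[
\begin{array}{lrcl}
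\textsc{Kinds} & K,J &::=& \kappa \mid \Prop \mid K\to J\\
\textsc{Types} & A,B,C &::=& a \mid \ea \mid \lambda a.A \mid A\,B \mid A\imp B \mid \forall a.A\\
\textsc{Terms} & t,s,u &::=& x \mid \lambda x.t \mid t\,s \mid \Lambda a.t \mid t\,A
\end{array}
\]
Here $\kappa$ ranges over base kinds. Each \emph{type-variable} $a$ and each \emph{eigenvariable} $\ea$ has a fixed kind, and there are infinitely many of each kind. Renamings and substitutions respect kinds. In particular, for a given $a$, saying that $A=\forall a.A'$ includes saying that $A$ quantifies over the kind of $a$.

Only well-kinded types are considered, where $\imp$ and $\forall$ build types of kind $\Prop$ from types of kind $\Prop$. These are called \emph{propositions}. We identify $\beta$-convertible types, which absorbs the conversion rule. The free variables and the size $|A|$ of a type are those of its normal form, so $|A\sub{a}{\ea}|=|A|$.

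A proposition is exactly one of the following: an implication, a quantification, or an \emph{atom} $P,Q$, that is, a type-variable or eigenvariable applied to zero or more types. An expression is \emph{ground} if it has no free type-variables. It may have free eigenvariables and free term variables.

An \emph{environment} $\Gamma$ assigns propositions to finitely many term variables. The typing rules are:
\[
\frac{x:A\in\Gamma}{\Gamma\vdash x:A}
\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\imp B}
\qquad
\frac{\Gamma\vdash t:A\imp B\quad \Gamma\vdash s:A}{\Gamma\vdash t\,s:B}
\]
\[
\frac{\Gamma\vdash t:A\quad a\notin\fv(\Gamma)}{\Gamma\vdash\Lambda a.t:\forall a.A}
\qquad
\frac{\Gamma\vdash t:\forall a.A\quad B\text{ has the kind of }a}{\Gamma\vdash t\,B:A\sub{a}{B}}
\]
There is one rule for each term constructor, so the rules can be inverted.

\paragraph{The metacalculus ($\Fwm$).}
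Metaterms extend terms with success, guards, generators, verifiers and a binder for eigenvariables:
\[
M,N,T ::= x \mid \lambda x.M \mid M\,N \mid \Lambda a.M \mid M\,B
\mid \star \mid M\guard N \mid \gen{A} \mid \ver{A}M \mid \nu\ea.M
\]
where $A$ is a proposition and $B$ is any type. The guard binds less tightly than application and verifiers. By an \emph{abstraction} we mean either $\lambda x.M$ or $\Lambda a.M$. An \emph{input} $I$ is a metaterm or a type. Reduction is the closure of the following rules under all contexts:
\[
\begin{array}{lrcll}
(1)& (\lambda x.M)\,N &\to& M\sub{x}{N}\\
(2)& (\Lambda a.M)\,B &\to& M\sub{a}{B} & \text{if $B$ has the kind of $a$}\\
(3)& \star\guard M &\to& M\\
(4)& \ver{P}\gen{P} &\to& \star & \text{if the head of $P$ is an eigenvariable}\\
(5)& \gen{A\imp B} &\to& \lambda x.(\ver{A}x\guard\gen{B})\\
(6)& \ver{A\imp B}M &\to& \ver{B}(M\,\gen{A})\\
(7)& \gen{\forall a.A} &\to& \Lambda a.\gen{A}\\
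(8)& \ver{\forall a.A}M &\to& \nu\ea.\ver{A\sub{a}{\ea}}(M\,\ea) & \text{with $\ea$ fresh}\\
(9)& \nu\ea.M &\to& M & \text{if $\ea\notin\fv(M)$}
\end{array}
\]
A \emph{redex} is an instance of a left-hand side that meets the side condition. Substituting for variables or type-variables maps instances of a rule to instances of the same rule, and hence preserves reduction. Reduction creates no free variables of any sort.

Terms are also called \emph{pure} metaterms. On them only rules (1) and (2) apply, and these constitute $\beta$-reduction. A metaterm is \emph{good} if it is pure and normalizing. We write $M^\Gamma$ for the result of substituting $\gen{A}$ for $x$ in $M$, for every $x:A\in\Gamma$. Finally, $M$ \emph{succeeds} if $M\tos\star$, and $M$ \emph{realizes} $A$ if $\ver{A}M$ succeeds.

\begin{lemma}[Substitution and subject reduction]\label{lem:sr}
Let $\Gamma\vdash t:A$.
\begin{enumerate}
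\item The judgment remains derivable if a type is substituted throughout for a type-variable or an eigenvariable.
\item If $\Gamma=\Gamma',x:B$ and $\Gamma'\vdash s:B$, then $\Gamma'\vdash t\sub{x}{s}:A$.
\item If $t\to t'$, then $\Gamma\vdash t':A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Weakening and the first two items are immediate inductions on the derivation. For the third, inverting the typing of a redex gives the hypotheses of item~2 for rule~(1), and of item~1 for rule~(2). Steps inside a context follow by induction.
\end{proof}

\paragraph{Rewriting properties of $\Fwm$.}
We prove confluence by Takahashi's method~\cite{Tak95}. Write each rule as $L(\vec M)\to R(\vec M)$, where $\vec M$ lists the zero, one or two metaterms called $M,N$ in it. \emph{Parallel reduction} $\rhd$ is the least reflexive relation that is compatible with all constructors and satisfies
\[
L(\vec M)\rhd R(\vec M')\qquad\text{whenever $L(\vec M)$ is a redex and $\vec M\rhd\vec M'$.}
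\]
Clearly ${\to}\subseteq{\rhd}\subseteq{\tos}$.

\begin{lemma}[Confluence]\label{lem:cr}
The relation $\rhd$ has the diamond property. Hence $\to$ is confluent.
\end{lemma}
\begin{proof}
If $M\rhd M'$ and $N\rhd N'$, then $M\sub{x}{N}\rhd M'\sub{x}{N'}$ and $M\sub{a}{B}\rhd M'\sub{a}{B}$, by induction on $M\rhd M'$. So $\vec M\rhd\vec M'$ implies $R(\vec M)\rhd R(\vec M')$ for every rule.

A metaterm is a redex of at most one rule. Apart from the $\vec M$, the proper subterms of a redex $L(\vec M)$ are abstractions, $\star$ or generators of atoms, and none of these is a redex. So a parallel step from $L(\vec M)$ yields $R(\vec M')$ or $L(\vec M')$, with $\vec M\rhd\vec M'$. The latter is still a redex, since types are unchanged and no free eigenvariables are created.

Define $M^*:=R(\vec M^*)$ if $M$ is a redex $L(\vec M)$. Otherwise obtain $M^*$ by applying $(\cdot)^*$ to the immediate subterms of $M$. It suffices to show that $M\rhd N$ implies $N\rhd M^*$, which we do by induction on $M$. If $M$ is not a redex, apply the i.h.\ to its immediate subterms. If $M=L(\vec M)$ is a redex, then $N$ is $R(\vec M')$ or $L(\vec M')$, and $\vec M'\rhd\vec M^*$ by the i.h. In both cases $N\rhd R(\vec M^*)$.
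\end{proof}

\paragraph{Failure.}
\emph{Weak head contexts} and \emph{values} are given by:
\[
W ::= \Box \mid W\,I \mid W\guard M \mid \ver{A}W \mid \nu\ea.W
\qquad\qquad
V ::= \lambda x.M \mid \Lambda a.M \mid \gen{Q}
\]
Recall that $P$ and $Q$ stand for atoms.

\begin{definition}[Errors and failure]
An \emph{error} is a variable, or a metaterm of the form $V\,I$ or $\ver{P}V$ that is not a redex. A metaterm is \emph{stuck} if it is $W[E]$ for some error $E$. It \emph{fails} if it reduces to a stuck metaterm.
\end{definition}

\begin{example}
The metaterm $\ver{\ea\imp\eb}\lambda x.x$ fails, since it reduces to the error $\ver{\eb}\gen{\ea}$. Self-application fails inside a guard:
\[
\ver{(\ea\imp\ea)\imp\ea}\lambda x.x\,x
\;\tos\;\ver{\ea}(\gen{\ea\imp\ea}\,\gen{\ea\imp\ea})
\;\tos\;\ver{\ea}\bigl(\ver{\ea}(\lambda y.\ldots)\guard\gen{\ea}\bigr).
\]
\end{example}

Call a metaterm \emph{inert} if it is not an abstraction, a generator or $\star$. Errors are inert.

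\begin{lemma}[Persistence]\label{lem:persist}
Let $H$ be inert. Then $W[H]$ is inert, and $W[H]\rhd N$ implies $N=W'[H']$ for some $W'$ and some $H'$ with $H\rhd H'$.
\end{lemma}
\begin{proof}
Inertness is clear. For the rest use induction on $W$, the case $W=\Box$ being trivial. Otherwise the immediate subterm $W_0[H]$ containing the hole is inert, so only rules (6), (8) and (9) can apply at the root. Whether or not one of them is used, $N=W_1[N_0]$ for some weak head context $W_1$ and some $N_0$ with $W_0[H]\rhd N_0$. Apply the i.h.\ to this last step.
\end{proof}

\begin{lemma}[Exclusion]\label{lem:excl}
No metaterm both succeeds and fails.
\end{lemma}
\begin{proof}
A parallel step from an error only changes the body of an abstraction or the inside of an input, so it yields an error. By Lem.~\ref{lem:persist}, stuck metaterms reduce only to stuck metaterms, and so never to $\star$. Since $\star$ is normal, the claim follows by confluence.
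\end{proof}

\subsection{Verification of normal terms}

We say that $M$ \textbf{decides} a statement $\varphi$ if either $\varphi$ is true and $M$ succeeds, or $\varphi$ is false and $M$ fails. The following principles are immediate from the definitions and rules (3) and (9).
\begin{itemize}
\item[(D1)] If $M\tos M'$ and $M'$ decides $\varphi$, then so does $M$. If $M$ fails, then so does $W[M]$.
\item[(D2)] If $M$ decides $\varphi$, then so does $\nu\ea.M$.
\item[(D3)] If $T$ decides $\varphi$ and $\ver{A}M$ decides $\psi$, then $\ver{A}(T\guard M)$ decides ``$\varphi$ and $\psi$''.
\end{itemize}
We use (D1) without mention. The next lemma has one item for each typing rule other than the variable rule.

\begin{lemma}[Computation]\label{lem:comp}
In each item, the reduction holds under the stated condition, and the left-hand side fails if the condition is not met.
\[
\begin{array}{lrcll}
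\textup{(a)}& \ver{A}\lambda x.M &\tos& \ver{A_2}(M\sub{x}{\gen{A_1}}) & \text{if } A=A_1\imp A_2\\
\textup{(b)}& \ver{A}\Lambda a.M &\tos& \nu\ea.\ver{A'\sub{a}{\ea}}(M\sub{a}{\ea}) & \text{if } A=\forall a.A'\ \ (\ea\text{ fresh})\\
\textup{(c)}& \gen{C}\,N &\tos& \ver{C_1}N\guard\gen{C_2} & \text{if } C=C_1\imp C_2\\
\textup{(d)}& \gen{C}\,B &\tos& \gen{C'\sub{a}{B}} & \text{if $C=\forall a.C'$ and $B$ has the kind of $a$}
\end{array}
\]
\end{lemma}
\begin{proof}
If $A$ (respectively $C$) is an atom, the left-hand side is an error. Otherwise, unfold the verifier by (6) or (8), or the generator by (5) or (7). This puts an abstraction applied to an input in weak head position. Under the stated condition this application is a redex, and contracting it gives the right-hand side. Otherwise it is an error.
\end{proof}

\begin{lemma}[Generators]\label{lem:gen}
For ground propositions $A$ and $C$, the metaterm $\ver{A}\gen{C}$ decides $A=C$.
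\end{lemma}
\begin{proof}
By induction on $|A|+|C|$.

Let $C$ be an \textbf{atom}. Its head is an eigenvariable because $C$ is ground, so rule (4) applies if $A=C$. If $A$ is another atom, $\ver{A}\gen{C}$ is an error. If $A$ is not an atom, rule (6) or (8) puts an error $\gen{C}\,I$ in weak head position.

Let $C=C_1\imp C_2$ be an \textbf{implication}. By (5) and Lem.~\ref{lem:comp}(a), the metaterm fails unless $A=A_1\imp A_2$. In that case it reduces to $\ver{A_2}(\ver{C_1}\gen{A_1}\guard\gen{C_2})$. By the i.h.\ and (D3), this decides ``$C_1=A_1$ and $A_2=C_2$''.

Let $C=\forall a.C'$ be a \textbf{quantification}. By (7) and Lem.~\ref{lem:comp}(b), the metaterm fails unless $A=\forall a.A'$. In that case it reduces to $\nu\ea.\ver{A'\sub{a}{\ea}}\gen{C'\sub{a}{\ea}}$. By the i.h.\ and (D2), this decides $A'\sub{a}{\ea}=C'\sub{a}{\ea}$, which is equivalent to $A=C$ since $\ea$ is fresh.
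\end{proof}

\begin{proposition}[Verifiers check types]\label{prop:normal}
Let $\Gamma$ be a ground environment and $t$ a ground normal term.
\begin{enumerate}
\item If $t$ is not an abstraction, then one of the following holds:
\begin{itemize}
\item $t$ has exactly one type $C$ under $\Gamma$, this type is ground, and $t^\Gamma\tos\gen{C}$;
\item $t$ has no type under $\Gamma$, and $t^\Gamma$ fails.
\end{itemize}
\item For every ground proposition $A$, the metaterm $\ver{A}t^\Gamma$ decides $\Gamma\vdash t:A$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on the number of term constructors in $t$, not counting those of types, for all $\Gamma$ at once. When $t$ is not an abstraction, item~2 follows from item~1 and Lem.~\ref{lem:gen}. So we prove item~1 for variables and applications, and item~2 for abstractions.

Let $t=x$ be a \textbf{variable}. If $x:C\in\Gamma$, then $C$ is its only type and $t^\Gamma=\gen{C}$. Otherwise $t$ has no type and $t^\Gamma=x$ is an error.

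Let $t=s\,I$ be an \textbf{application}. Suppose first that $s$ is an abstraction. Since $t$ is normal, the input has the wrong sort or kind for $s$. So $t$ has no type and $t^\Gamma$ is an error.

If $s$ is not an abstraction, item~1 applies to it. If $s$ has no type, then $t$ has none and $t^\Gamma$ fails. Otherwise $s$ has a unique type $C$, which is ground, and $t^\Gamma\tos\gen{C}\,I^\Gamma$. Lem.~\ref{lem:comp}(c,d) gives three cases.
\begin{itemize}
\item $I$ is a term $u$ and $C=C_1\imp C_2$. Then $t^\Gamma\tos\ver{C_1}u^\Gamma\guard\gen{C_2}$, and by the i.h.\ $\ver{C_1}u^\Gamma$ decides $\Gamma\vdash u:C_1$. If this judgment holds, then $C_2$ is the only type of $t$ and $t^\Gamma\tos\gen{C_2}$. If not, then $t$ has no type and $t^\Gamma$ fails.
\item $I$ is a type $B$ and $C=\forall a.C'$, with $B$ of the kind of $a$. Then the ground type $C'\sub{a}{B}$ is the only type of $t$, and $t^\Gamma\tos\gen{C'\sub{a}{B}}$.
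\item In any other case $t$ has no type and $t^\Gamma$ fails.
\end{itemize}

Let $t=\lambda x.s$ be a \textbf{term-abstraction}. If $A$ is not an implication, then $t$ does not have type $A$, and $\ver{A}t^\Gamma$ fails by Lem.~\ref{lem:comp}(a). If $A=A_1\imp A_2$, then $\ver{A}t^\Gamma\tos\ver{A_2}s^{\Gamma,x:A_1}$. By the i.h.\ this decides $\Gamma,x:A_1\vdash s:A_2$, which is equivalent to $\Gamma\vdash t:A$.

Let $t=\Lambda a.s$ be a \textbf{type-abstraction}. If $A$ is not of the form $\forall a.A'$, then $t$ does not have type $A$, and $\ver{A}t^\Gamma$ fails by Lem.~\ref{lem:comp}(b). Otherwise
\[
\ver{A}t^\Gamma\tos\nu\ea.\ver{A'\sub{a}{\ea}}(s\sub{a}{\ea})^\Gamma .
\]
The term $s\sub{a}{\ea}$ is ground, normal and smaller than $t$. By the i.h.\ and (D2), the right-hand side decides $\Gamma\vdash s\sub{a}{\ea}:A'\sub{a}{\ea}$. Since $\ea$ is fresh and $\Gamma$ is ground, Lem.~\ref{lem:sr}(1), used in both directions, shows that this is equivalent to $\Gamma\vdash s:A'$, and hence to $\Gamma\vdash t:A$.
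\end{proof}

\subsection{Soundness of $\Fw$ with respect to $\Fwm$}

It remains to know that typable terms have normal forms. This is Girard's theorem~\cite{Gir72}, and the proof below is the standard Tait--Girard argument~\cite{Tai67,Gir72,Gal90}. It is short because weak normalization suffices and the candidates need not be indexed by types.

\begin{lemma}[Normalization]\label{lem:wn}
If $\Gamma\vdash t:A$, then $t$ is normalizing.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of normalizing terms. A \emph{candidate} is a set $X\subseteq\mathcal N$ such that:
\begin{itemize}
\item $x\,I_1\ldots I_n\in X$ whenever $n\geq0$ and each $I_j$ is a type or belongs to $\mathcal N$;
\item $t\tos t'$ and $t'\in X$ imply $t\in X$.
\end{itemize}
For example, $\mathcal N$ is a candidate. Let $D_{\Prop}$ be the set of candidates, $D_\kappa$ a singleton, and $D_{K\to J}$ the set of all functions from $D_K$ to $D_J$. All these sets are non-empty. For candidates $X,Y$ and a function $F:D_K\to D_{\Prop}$, put
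\begin{align*}
X\imp Y&:=\{t\in\mathcal N \mid t\,s\in Y\text{ for all }s\in X\},\\
\forall_K F&:=\{t\in\mathcal N \mid t\,B\in F(d)\text{ for all types $B$ of kind $K$ and all }d\in D_K\}.
\end{align*}
Both sets are candidates, since they inherit the two conditions from $Y$ and from the sets $F(d)$. Reading $\forall a.A$ as $\forall_K(\lambda a.A)$, we obtain an interpretation of types as in Sec.~\ref{sec:prelim}. It gives $\sem{A}\rho\in D_K$ for each type $A$ of kind $K$ and each valuation $\rho$ of the type-variables and eigenvariables.

We prove the following by induction on the derivation of $\Gamma\vdash t:A$.
\begin{quote}
For every $\rho$, and every substitution $\theta$ of terms for variables and types for type-variables, if $x^\theta\in\sem{B}\rho$ for all $x:B\in\Gamma$, then $t^\theta\in\sem{A}\rho$.
\end{quote}
The case of a variable is the hypothesis. The two application cases follow from the definitions of $\imp$ and $\forall_K$, using (S) for type application.

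Let $t=\lambda x.s$ and $A=B\imp C$. For every $u\in\sem{B}\rho$, the i.h.\ gives $s^{\theta[x\mapsto u]}\in\sem{C}\rho$. This term is a reduct of $t^\theta u$, so $t^\theta u\in\sem{C}\rho$. Taking $u$ to be a fresh variable shows that the body of $t^\theta$ is normalizing, so $t^\theta\in\mathcal N$ too.

Let $t=\Lambda a.s$ and $A=\forall a.C$, with $a\notin\fv(\Gamma)$ of kind $K$. For every $B$ of kind $K$ and every $d\in D_K$, the i.h.\ gives $s^{\theta[a\mapsto B]}\in\sem{C}\rho[a\mapsto d]$. This term is a reduct of $t^\theta B$, so $t^\theta B\in\sem{C}\rho[a\mapsto d]$. Taking $B$ to be a fresh type-variable shows that $t^\theta\in\mathcal N$ too.

Finally, take any $\rho$ and let $\theta$ be the identity. This is allowed because candidates contain all variables.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $\Gamma$, $t$ and $A$ be ground. If $\Gamma\vdash t:A$, then $t$ is good and $\ver{A}t^\Gamma\tos\star$.
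\end{theorem}
\begin{proof}
By Lem.~\ref{lem:wn}, $t$ reduces to a normal term $u$, which is ground. By Lem.~\ref{lem:sr}, $\Gamma\vdash u:A$. By Prop.~\ref{prop:normal}, $\ver{A}t^\Gamma\tos\ver{A}u^\Gamma\tos\star$.
\end{proof}

\subsection{Completeness of $\Fw$ with respect to $\Fwm$}

As in~\cite{Bar26}, completeness has no groundness hypothesis.

\begin{theorem}[Completeness]\label{thm:complete}
If $t$ is good and $\ver{A}t^\Gamma\tos\star$, then the normal form $u$ of $t$ satisfies $\Gamma\vdash u:A$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma$, $t$ and $A$ are ground. If $\Gamma\vdash u:A$ did not hold, then $\ver{A}u^\Gamma$ would fail by Prop.~\ref{prop:normal}. So $\ver{A}t^\Gamma$ would both fail and succeed, contradicting Lem.~\ref{lem:excl}.

In general, let $\theta$ replace the free type-variables of $\Gamma$, $t$ and $A$ by distinct fresh eigenvariables. This preserves success, and $u^\theta$ is the normal form of $t^\theta$. The ground case gives $\Gamma^\theta\vdash u^\theta:A^\theta$, and Lem.~\ref{lem:sr}(1) undoes $\theta$.
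\end{proof}

In particular, a ground proposition is provable if and only if it has a good realizer. (Free type-variables in a proof of it can first be replaced by eigenvariables.)

\section{Restriction to Second-Order and Minimal Logic}\label{sec:restrict}

The other two systems of~\cite{Bar26} require no new argument.

\paragraph{Second-order logic ($\Ftwo$ and $\Ftwom$).}
These calculi are the fragments of $\Fw$ and $\Fwm$ in which all type-variables and eigenvariables have kind $\Prop$, and types contain neither abstractions nor applications. The fragment is closed under subterms, substitution and reduction. So success and normal forms mean the same in it as in the full calculus, and Lem.~\ref{lem:excl} and Lem.~\ref{lem:wn} apply unchanged.

Lem.~\ref{lem:sr} and Prop.~\ref{prop:normal} hold with $\vdash$ read as derivability in the fragment, because their proofs never introduce an expression outside it. The proofs of Thms.~\ref{thm:sound} and~\ref{thm:complete} therefore carry over word for word.

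\paragraph{Minimal logic ($\STL$ and $\STLm$).}
Now also remove type-variables, $\forall$, $\Lambda$, type application and $\nu$, and regard eigenvariables as atomic types. The typed calculus becomes $\STL$, every expression is ground, and the preceding remarks apply again.

One difference remains. In $\STLm$, only generators and verifiers of atoms are primitive, and (5) and (6) are recursive \emph{definitions}. For a metaterm $M$ of our fragment, let $M^\circ$ be the metaterm of $\STLm$ obtained by unfolding these definitions. Then $M\tos M^\circ$, so by confluence $M$ succeeds if and only if $M^\circ$ does. Starting from $M^\circ$, only rules (1), (3) and (4) can ever apply, and these are the rules of $\STLm$. So $\ver{A}t^\Gamma\tos\star$ has the same meaning in both presentations. We have proved:

\begin{theorem}[Soundness and completeness]\label{thm:restrict}
Thms.~\ref{thm:sound} and~\ref{thm:complete} hold for $\Ftwo$ with respect to $\Ftwom$, and for $\STL$ with respect to $\STLm$.
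\end{theorem}

\section{Extension to Arbitrary Pure Realizers}\label{sec:strong}

The proof of the theorems of~\cite{Bar26} is now complete. This section goes further and shows that ``good'' can be weakened to ``pure'' in Thm.~\ref{thm:complete}. For a metaterm $M$ that succeeds, define its \emph{depth} $\delta(M)$ as the least number of $\rhd$-steps leading from $M$ to $\star$.

\begin{lemma}[Depth]\label{lem:depth}
Suppose that $M$ succeeds.
\begin{enumerate}
\item If $M\tos N$, then $N$ succeeds and $\delta(N)\leq\delta(M)$.
\item If $M=\nu\ea.N$, then $N$ succeeds and $\delta(N)\leq\delta(M)$.
\item If $M=W[T\guard N]$, then $T$ succeeds and $\delta(T)<\delta(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 follows from the diamond property, since $\star$ reduces only to itself. Items~2 and~3 are by induction on $\delta(M)$, which is positive. Choose $M\rhd M'$ with $\delta(M')=\delta(M)-1$.

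In item~2, $M'$ is $N'$ or $\nu\ea.N'$, where $N\rhd N'$. In both cases $N'$ succeeds and $\delta(N')\leq\delta(M')$, by the i.h.\ in the second case. Hence $\delta(N)\leq\delta(M)$.

Item~3 is clear if $T=\star$. Otherwise $T\guard N$ is inert and not a redex, so Lem.~\ref{lem:persist} gives $M'=W'[T'\guard N']$ with $T\rhd T'$. By the i.h., $T'$ succeeds and $\delta(T)\leq\delta(T')+1<\delta(M')+1=\delta(M)$.
\end{proof}

\begin{lemma}[Weak head forms]\label{lem:whnf}
If $t$ is a term and $\ver{A}t^\Gamma$ succeeds, then $t$ reduces to an abstraction or to a term $x\,I_1\ldots I_n$ with $n\geq0$.
\end{lemma}
\begin{proof}
Choose all bound variables outside $\dom(\Gamma)$. Call a term \emph{$\Gamma$-headed} if it is $x\,I_1\ldots I_n$ with $x\in\dom(\Gamma)$. Write $s\prec M$ if $M$ is obtained from the term $s$ by replacing some disjoint $\Gamma$-headed subterms by arbitrary metaterms. Thus $t\prec t^\Gamma$. If $s\prec M$, $u\prec N$ and $y\notin\dom(\Gamma)$, then $s\sub{y}{u}\prec M\sub{y}{N}$ and $s\sub{a}{B}\prec M\sub{a}{B}$, because these substitutions preserve $\Gamma$-headed terms.

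We claim that $s\prec M\to M'$ implies $s\tos s'\prec M'$ for some $s'$. Proceed by induction on $s$. If $s$ is $\Gamma$-headed, take $s':=s$. Otherwise $s$ and $M$ have the same root constructor and related immediate subterms, and the i.h.\ handles steps below the root. A step at the root uses rule (1) or (2). The function part of $s$ is not $\Gamma$-headed, since $s$ is not, so it is an abstraction of the same sort as that of $M$. Then $s$ is a redex, and we take $s'$ to be its contractum.

Suppose the conclusion of the lemma is false. Then every reduct $s$ of $t$ is an application that is not $\Gamma$-headed. So every $M$ with $t\tos s\prec M$ is an application, and hence inert. By Lem.~\ref{lem:persist} and the claim, every reduct of $\ver{A}t^\Gamma$ has the form $W[M]$ for such an $M$. None of these is $\star$, a contradiction.
\end{proof}

\begin{theorem}[Completeness for pure realizers]\label{thm:strong}
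In each of the three systems, if $t$ is pure and $\ver{A}t^\Gamma\tos\star$, then $t$ has a normal form $u$, and $\Gamma\vdash u:A$.
\end{theorem}
\begin{proof}
By Thms.~\ref{thm:complete} and~\ref{thm:restrict}, it suffices to show that $t$ is normalizing. By Sec.~\ref{sec:restrict}, we may work in $\Fwm$. Put $T:=\ver{A}t^\Gamma$ and use induction on the lexicographic pair $(\delta(T),|A|)$. By Lem.~\ref{lem:whnf} and Lem.~\ref{lem:depth}(1), we may assume that $t$ is an abstraction or has a variable at its head. Since $T$ does not fail, each use of Lem.~\ref{lem:comp} below meets its condition.

If $t=\lambda x.s$, then $A=A_1\imp A_2$ and $T\tos\ver{A_2}s^{\Gamma,x:A_1}$. The depth does not increase and $|A_2|<|A|$, so $s$ is normalizing by the i.h.

If $t=\Lambda a.s$, then $A=\forall a.A'$ and $T\tos\nu\ea.\ver{A'\sub{a}{\ea}}(s\sub{a}{\ea})^\Gamma$. By Lem.~\ref{lem:depth}(1,2) and the i.h., $s\sub{a}{\ea}$ is normalizing. So is $s$, since this renaming does not affect $\beta$-reduction.

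If $t=x\,I_1\ldots I_n$, then $x:C_0\in\Gamma$ for some $C_0$, as otherwise $T$ is stuck. Let $W_j:=\ver{A}(\Box\,I_{j+1}^\Gamma\ldots I_n^\Gamma)$, so that $T=W_0[\gen{C_0}]$. We construct reductions $T\tos W_j[\gen{C_j}]$ successively for $j=1,\ldots,n$. If $I_j$ is a type, use Lem.~\ref{lem:comp}(d). If $I_j$ is a term, Lem.~\ref{lem:comp}(c) gives $C_{j-1}=B\imp C_j$ and
\[
T\tos W_j[\ver{B}I_j^\Gamma\guard\gen{C_j}].
\]
By Lem.~\ref{lem:depth}(1,3), $\ver{B}I_j^\Gamma$ succeeds with depth less than $\delta(T)$. So the guard can be discharged, and $I_j$ is normalizing by the i.h. Thus all term arguments of $x$ are normalizing, and so is $t$.
\end{proof}

The proof of Thm.~\ref{thm:strong} does not use Lem.~\ref{lem:wn}. So soundness itself implies, by elementary reasoning, that typable terms are normalizing. In this sense, proving Lem.~\ref{lem:wn} on the way to soundness is not a detour.

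\section{Conclusion}\label{sec:conclusion}

On normal terms, a verifier is a type checker. This one fact (Prop.~\ref{prop:normal}) gives \textbf{soundness} and \textbf{completeness} of epistemic realizability for minimal, second-order and higher-order logic (Thms.~\ref{thm:sound}, \ref{thm:complete} and~\ref{thm:restrict}).

\paragraph{Related work.}
The semantics and the statements of soundness and completeness are due to Barenbaum~\cite{Bar26}. The successful half of Lem.~\ref{lem:gen} is Barenbaum's correctness lemma. The completeness proofs in that paper already observe that badly applied generators get stuck, and second-order confluence is proved there by parallel reduction. What we add is the two-sided statement of Prop.~\ref{prop:normal}, its use to derive both theorems, and Sec.~\ref{sec:strong}.

The two items of Prop.~\ref{prop:normal} are the inference and checking modes of bidirectional type checking, as in Coquand's algorithm~\cite{Coq96}, which also goes under binders using generic values. The mutual recursion of verifiers and generators resembles that of reification and reflection in normalization by evaluation~\cite{BS91}. Our stuck metaterms play the role of the faulty expressions of Wright and Felleisen~\cite{WF94}. Typing was presented as a reduction process by Kuan, MacQueen and Findler~\cite{KMF07}, and studied through confluence by Stump et al.~\cite{SZKE13}. In those works, dedicated rules rewrite a program to its type, whereas here the program is simply run.

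Completeness theorems for traditional realizability are known for simple types~\cite{Hin83} and for positive types of System~F~\cite{FN98,Pis19}. They are proved with term models, which we do not use.

\paragraph{Limitations.}
Purity cannot be dropped from completeness, since $\gen{A}$ realizes every ground $A$. Our argument concerns pure terms, so it does not reprove the universality lemma of~\cite{Bar26}, which speaks of arbitrary metaterms. It also relies on type abstraction and application being explicit, which makes the type of a variable-headed normal term unique.

\paragraph{Future work.}
Barenbaum suggests interpreting disjunction directly, by a non-deterministic generator. Lem.~\ref{lem:excl} would then need a replacement, and it would be interesting to know whether Prop.~\ref{prop:normal} survives when success is required on all branches.

\end{document}
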